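\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Quantization of Markov-type measures by counting paths]
{The quantization of Markov-type measures on graph directed fractals:
a short proof by counting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kesseb\"ohmer and Zhu
on the quantization dimension and the quantization coefficients of Markov-type
measures on ratio-specified graph directed fractals. By the pigeonhole
principle, the quantization error is governed by the number of paths in the
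graph whose weight exceeds a threshold. This number is estimated by summing a
geometric progression along a random path. The argument needs no case
distinction between irreducible and reducible transition matrices, and it also
yields the exact order of the error, first found by Zhu, Zhou and Sheng.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the rate at which a Markov-type measure on a graph directed
fractal can be approximated by measures carried by $n$ points. Questions of this
kind come from information theory \cite{GN}, and their mathematical theory is
presented in \cite{GL00}. We begin with the definitions and the known results.

\subsection{Quantization errors, dimensions and coefficients}

Fix $r>0$ and a metric $d$ on $\mathbb{R}^q$ given by a norm. The $n$th
quantization error of order $r$ of a Borel probability measure $\nu$ is
\[
e_{n,r}(\nu):=\inf\Big\{\Big(\int d(y,\alpha)^r\,d\nu(y)\Big)^{1/r}:
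\alpha\subset\mathbb{R}^q,\ 1\le\card(\alpha)\le n\Big\}.
\]
The quantization dimension, when the limit exists, is
\[
D_r(\nu):=\lim_{n\to\infty}\frac{\log n}{-\log e_{n,r}(\nu)},
\]
and the $s$-dimensional lower and upper quantization coefficients are
\[
\underline{Q}_r^s(\nu):=\liminf_{n\to\infty}n^{r/s}e_{n,r}^r(\nu),\qquad
\overline{Q}_r^s(\nu):=\limsup_{n\to\infty}n^{r/s}e_{n,r}^r(\nu).
\]
For self-similar measures with the open set condition, Graf and Luschgy
\cite{GL01} showed that both coefficients are positive and finite at
$s=D_r(\nu)$. Lindsay \cite{Lin} studied graph directed systems with a strongly
connected graph. Without strong connectedness the coefficients can be infinite,
and the theorem we reprove says exactly when this happens.

\subsection{Ratio-specified fractals and their Markov-type measures}

Let $P=(p_{ij})_{N\times N}$ be a row-stochastic matrix such that
\begin{equation}\label{branch}
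\card\{j:p_{ij}>0\}\ge2\quad\text{for every }i.
\end{equation}
Let $G$ be the directed graph on $\{1,\dots,N\}$ whose edges are the pairs
$(i,j)$ with $p_{ij}>0$. Each edge carries a ratio $c_{ij}\in(0,1)$, and
$c_{ij}:=0$ for the other pairs. We write $\Omega^*$ for the set of finite paths
$\sigma=(\sigma_1,\dots,\sigma_k)$, $k\ge1$, and $\Omega_\infty$ for the set of
infinite paths. The number of entries of $\sigma$ is $|\sigma|$, its first $h$
entries form $\sigma|_h$, and $\ast$ denotes concatenation. Put
\[
p_\sigma:=\prod_{h<|\sigma|}p_{\sigma_h\sigma_{h+1}},\qquad
c_\sigma:=\prod_{h<|\sigma|}c_{\sigma_h\sigma_{h+1}},\qquad
[\sigma]:=\{\omega\in\Omega_\infty:\omega|_{|\sigma|}=\sigma\},
\]
where empty products equal $1$.

Let $J_\sigma\subset\mathbb{R}^q$, $\sigma\in\Omega^*$, be non-empty compact sets
of diameter $c_\sigma$ with $J_{\sigma\ast i}\subset J_\sigma$. We assume that
for some $t\in(0,1)$
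\begin{equation}\label{sep}
d(J_{\sigma\ast i},J_{\sigma\ast j})\ge t\max\{c_{\sigma\ast i},c_{\sigma\ast j}\}
\quad\text{whenever }\sigma,\ \sigma\ast i,\ \sigma\ast j\in\Omega^*,\ i\ne j.
\end{equation}
The cylinder sets of the ratio-specified fractals in \cite{KZ} have these
properties. There they are also similar copies of finitely many sets, which we
shall not need. Since a change of norm affects $e_{n,r}$ only by bounded factors,
we measure diameters with $d$ as well.

Define $\pi:\Omega_\infty\to\mathbb{R}^q$ by
$\{\pi(\omega)\}=\bigcap_kJ_{\omega|_k}$. Given a probability vector
$(\chi_i)_{i=1}^N$ with $\underline{\chi}:=\min_i\chi_i>0$, the associated
\emph{Markov-type measure} is
\begin{equation}\label{mu}
\mu:=\widetilde{\mu}\circ\pi^{-1},\quad\text{where}\quad
\widetilde{\mu}([\sigma])=\chi_{\sigma_1}p_\sigma\quad(\sigma\in\Omega^*).
\end{equation}

\subsection{Statement of the results}

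Let $\SC(G)$ be the set of strongly connected components of $G$. A vertex lying
on no cycle counts as a component, so the components partition $G$. We write
$H\prec H'$ if some path leads from $H$ to $H'$, and call two distinct components
comparable if this holds in one of the two directions.

For $H\subset G$ and $s>0$, let $\Psi_H(s)$ be the spectral radius of
\[
A_{H,s}:=\big((p_{ij}c_{ij}^r)^{s/(s+r)}\big)_{i,j\in H}.
\]
The function $\Psi_G$ is continuous and strictly decreasing. A look at the row
sums shows that it exceeds $1$ for small $s$, by \eqref{branch}, and is below $1$
for large $s$. Let $s_r$ be the solution of $\Psi_G(s_r)=1$, and put
\[
\mathcal{M}:=\{H\in\SC(G):\Psi_H(s_r)=1\}.
\]
In the notation of \cite{KZ}, these are the components with $s_r(H)=s_r$.

\begin{thm}[Kesseb\"ohmer and Zhu \cite{KZ}]\label{main}
Under \eqref{branch} and \eqref{sep}, the measure $\mu$ in \eqref{mu} satisfies
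\[
D_r(\mu)=s_r\quad\text{and}\quad\underline{Q}_r^{s_r}(\mu)>0.
\]
If no two elements of $\mathcal{M}$ are comparable, then
$\overline{Q}_r^{s_r}(\mu)<\infty$. If some two are comparable, then
$\underline{Q}_r^{s_r}(\mu)=\infty$.
\end{thm}

We obtain all these assertions at once from a sharper one. Let $T$ be the largest
length of a chain $H_1\prec\dots\prec H_T$ of distinct elements of $\mathcal{M}$.
We write $f\ll g$ if $f\le Cg$ with a constant $C$ depending only on the data
fixed above, and $f\asymp g$ if $f\ll g\ll f$.

\begin{thm}[Zhu, Zhou and Sheng \cite{ZZS}]\label{order}
Under the same assumptions,
\[
e_{n,r}^r(\mu)\asymp n^{-r/s_r}(\log n)^{(T-1)(1+r/s_r)}\quad\text{for large }n.
\]
\end{thm}

Only the proof is new here. The argument in \cite{KZ} treats separately the
irreducible case, the dimension, the finite coefficient and the infinite
coefficient, and \cite{ZZS} builds on that argument. Both papers estimate sums
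over maximal antichains. They pass to $e_{n,r}(\mu)$ along a subsequence, through
local estimates for the error inside each cylinder, and use H\"older's inequality
and an interpolation step. We make two changes. First, a cylinder contributes its
full share of the error as soon as no point of the quantizer is near it. The
pigeonhole principle therefore gives the lower bound directly, for each $n$.
Second, we count \emph{all} paths whose weight is above a threshold. This
condition is a single inequality, so it is easy to follow when paths are cut or
joined.

Several ingredients are borrowed. The stopping set in Lemma \ref{geom} is the one
of Graf and Luschgy \cite{GL00}. Counting cells of large weight is used by
Kesseb\"ohmer, Niemann and Zhu \cite{KNZ} to bound quantization dimensions of
general measures. The Markov chain in Lemma \ref{one} is the auxiliary measure of
Mauldin and Williams \cite{MW}, which also appears in \cite{KZ}, and cutting and
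joining paths along components is common to \cite{MW,KZ,ZZS}. The counting problem
itself has been studied before. Bochkarev and Lerner \cite{BL} found the same
incomparability criterion for the trajectories of an absorbing Markov chain to
obey an exact power law, and powers of the logarithm arise in the reducible
renewal theory of Hambly and Nyberg \cite{HN}. We use no result from these papers.
The only theorem we quote is that of Perron and Frobenius \cite{Sen}: the spectral
radius of a non-zero, non-negative irreducible matrix is an eigenvalue with a
strictly positive eigenvector.

\section{Notation and a preliminary estimate}

Set $\xi:=s_r/(s_r+r)$, and define the \emph{weights} of edges and paths by
\[
b_{ij}:=(p_{ij}c_{ij}^r)^{\xi},\qquad b_\sigma:=(p_\sigma c_\sigma^r)^{\xi}.
\]
Let $\underline{b},\overline{b}\in(0,1)$ be the smallest and the largest weight of
an edge. For $x>0$ put
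\[
W(x):=\{\sigma\in\Omega^*:b_\sigma\ge1/x\},\qquad\phi(x):=\card W(x).
\]
The set $W(x)$ is finite, and it is empty for $x<1$. The geometry of the fractal
enters only through the following lemma.

\begin{lem}\label{geom}
Let $x\ge1$ and $n\ge1$.
\begin{enumerate}
\item[(i)] If $\phi(x)\le n/N$, then $e_{n,r}^r(\mu)\le nx^{-1/\xi}$.
\item[(ii)] If $\phi(x)\ge(N+1)n$, then $e_{n,r}^r(\mu)\gg nx^{-1/\xi}$.
\end{enumerate}
\end{lem}

\begin{proof}
Stop each infinite path when it first leaves $W(x)$, and let $\Lambda$ be the set
of the resulting finite paths. The sets $[\sigma]$, $\sigma\in\Lambda$, partition
$\Omega_\infty$, and
\[
\underline{b}/x\le b_\sigma<1/x\quad(\sigma\in\Lambda).
\]
The elements of $\Lambda$ are those one-step extensions of paths in $W(x)$ that
do not lie in $W(x)$. By \eqref{branch} there are between $2\phi(x)$ and
$N\phi(x)$ extensions in all, and at most $\phi(x)$ of them lie in $W(x)$. Hence
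\[
\phi(x)\le\card\Lambda\le N\phi(x).
\]

(i) Choose one point in each $J_\sigma$, $\sigma\in\Lambda$. These are at most $n$
points, so
$e_{n,r}^r(\mu)\le\sum_{\sigma\in\Lambda}p_\sigma c_\sigma^r\le nx^{-1/\xi}$.

(ii) Let $U_\sigma:=\{z:d(z,J_\sigma)<tc_\sigma/2\}$. If distinct
$\sigma,\tau\in\Lambda$ start at the same vertex, then \eqref{sep}, applied where
they branch, gives $d(J_\sigma,J_\tau)\ge t\max\{c_\sigma,c_\tau\}$, so
$U_\sigma\cap U_\tau=\emptyset$. Thus each point lies in at most $N$ of the sets
$U_\sigma$, $\sigma\in\Lambda$. A set $\alpha$ of at most $n$ points therefore
misses at least $\card\Lambda-Nn\ge n$ of them. If it misses $U_\sigma$, then
\[
\int_{[\sigma]}d(\pi(\omega),\alpha)^r\,d\widetilde{\mu}(\omega)
\ge\underline{\chi}\,p_\sigma(tc_\sigma/2)^r
\ge\underline{\chi}\,(t/2)^r(\underline{b}/x)^{1/\xi}.
\]
Summing over these $\sigma$ proves (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}

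It remains to find the order of $\phi(x)$. Write
$A_H:=A_{H,s_r}=(b_{ij})_{i,j\in H}$. A path that leaves a component never
returns to it. Hence, after reordering the vertices, $A_G$ is block triangular
with diagonal blocks $A_H$, $H\in\SC(G)$, and the largest of their spectral radii
is $1$. So $\mathcal{M}\ne\emptyset$, $T\ge1$, and $A_H$ has spectral radius less
than $1$ for every component $H\notin\mathcal{M}$.

\subsection{Paths inside one component}

For a vertex $i$, let $W_i(x)$ be the set of paths in $W(x)$ that start at $i$ and
stay in the component of $i$. Put
\[
\phi_i(x):=\card W_i(x),\qquad S_i(x):=\sum_{\tau\in W_i(x)}b_\tau.
\]

\begin{lem}\label{one}
Let $i\in H\in\SC(G)$ and $x\ge1$.
\begin{enumerate}
\item[(i)] If $H\in\mathcal{M}$, then $\phi_i(x)\asymp x$ and
$S_i(x)\asymp1+\log x$.
\item[(ii)] If $H\notin\mathcal{M}$, then $\phi_i(x)\ll x$ and $S_i(x)\ll1$.
\end{enumerate}
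\end{lem}

\begin{proof}
(i) Take a strictly positive vector $v$ with $A_Hv=v$. Let $X=(X_1,X_2,\dots)$ be
the Markov chain on $H$ with $X_1=i$ and transition probabilities
$b_{jl}v_l/v_j$. It begins with a given path $\tau$ in $H$ starting at $i$ with
probability $b_\tau v_{\tau_{|\tau|}}/v_i\asymp b_\tau$. Put $Y_k:=1/b_{X|_k}$,
and let $K\ge1$ be the last $k$ with $Y_k\le x$. The initial segments of $X$ that
lie in $W_i(x)$ are $X|_1,\dots,X|_K$. Therefore
\[
S_i(x)\asymp\mathbb{E}[K],\qquad\phi_i(x)\asymp\mathbb{E}[Y_1+\dots+Y_K].
\]
Now $Y_1=1$ and $1/\overline{b}\le Y_{k+1}/Y_k\le1/\underline{b}$. So, along every
trajectory,
\[
(1/\overline{b})^{K-1}\le x<(1/\underline{b})^{K},\qquad
\underline{b}\,x<Y_K\le Y_1+\dots+Y_K\le x/(1-\overline{b}).
\]
Thus $K\asymp1+\log x$ and $Y_1+\dots+Y_K\asymp x$, and (i) follows.

(ii) The series $\sum_{k\ge0}A_H^k$ converges, and its $i$th row sum bounds
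$S_i(x)$. Moreover $\phi_i(x)\le xS_i(x)$.
\end{proof}

\subsection{Paths through several components}

\begin{prop}\label{count}
For large $x$ we have $\phi(x)\asymp x(\log x)^{T-1}$.
\end{prop}

\begin{proof}
\emph{Upper bound.} Cut $\sigma\in W(x)$ wherever it changes component:
$\sigma=\tau^1\ast\dots\ast\tau^m$. Let $i_l$ be the first vertex of $\tau^l$.
Since $m\le N$, only finitely many lists $(i_1,\dots,i_m)$ occur, and it suffices
to count the paths with a given list. At most $T$ of the $i_l$ belong to elements
of $\mathcal{M}$. Fix an index $k$ such that at most $T-1$ of the $i_l$ with
$l\ne k$ do so. From $\prod_lb_{\tau^l}\ge b_\sigma\ge1/x$ we get
\[
\tau^l\in W_{i_l}(x)\quad(l\ne k),\qquad
\tau^k\in W_{i_k}\Big(x\prod_{l\ne k}b_{\tau^l}\Big).
\]
By Lemma \ref{one}, $\phi_{i_k}(y)\ll y$; this is trivially true for $0<y<1$ too.
So the number of paths with the given list is at most
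\[
\sum_{(\tau^l)_{l\ne k}}\phi_{i_k}\Big(x\prod_{l\ne k}b_{\tau^l}\Big)
\ll x\prod_{l\ne k}S_{i_l}(x)\ll x(1+\log x)^{T-1}.
\]

\emph{Lower bound.} Take a chain $H_1\prec\dots\prec H_T$ of distinct elements of
$\mathcal{M}$ and vertices $i_l\in H_l$. For $l<T$ and $j\in H_l$, fix a path
$\gamma_j$ from $j$ to $i_{l+1}$ with fewer than $N$ edges. Put
$y:=\underline{b}^{NT}x$, and let $x$ be so large that $y\ge1$. Choose any
\[
\tau^l\in W_{i_l}(y^{1/T})\quad(l<T),\qquad
\tau^T\in W_{i_T}\Big(y\prod_{l<T}b_{\tau^l}\Big),
\]
and note that $y\prod_{l<T}b_{\tau^l}\ge1$. Join $\tau^1,\dots,\tau^T$ into one
path $\sigma$ by following $\gamma_j$ from the last vertex $j$ of each $\tau^l$,
$l<T$. Then $b_\sigma\ge\underline{b}^{NT}\prod_{l\le T}b_{\tau^l}\ge1/x$, so
$\sigma\in W(x)$.

Each $\sigma$ arises from at most $N^{T-1}$ choices. Indeed, for $l<T$ the piece
$\tau^l$ ends at one of the last $N$ visits of $\sigma$ to $H_l$, and these end
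positions determine the connecting paths, hence all the pieces. By Lemma
\ref{one}(i),
\[
N^{T-1}\phi(x)\ge\sum_{(\tau^l)_{l<T}}\phi_{i_T}\Big(y\prod_{l<T}b_{\tau^l}\Big)
\gg y\prod_{l<T}S_{i_l}(y^{1/T})\gg y(1+\log y)^{T-1}.
\]
As $y$ is a fixed multiple of $x$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{order}]
For $\lambda>0$ put $x_n:=\lambda n(\log n)^{1-T}$, so that
$\log x_n/\log n\to1$. By Proposition \ref{count} there are $C_1,C_2>0$,
independent of $\lambda$, such that
\[
C_1\lambda n\le\phi(x_n)\le C_2\lambda n\quad\text{for }n\ge n_0(\lambda).
\]
Apply Lemma \ref{geom}(i) with $\lambda=1/(NC_2)$ and Lemma \ref{geom}(ii) with
$\lambda=(N+1)/C_1$. Since $1/\xi=1+r/s_r$, we obtain for all large $n$
\[
e_{n,r}^r(\mu)\asymp n\big(n(\log n)^{1-T}\big)^{-1/\xi}
=n^{-r/s_r}(\log n)^{(T-1)(1+r/s_r)}.
\]
This is Theorem \ref{order}. Taking logarithms gives $D_r(\mu)=s_r$. If no two
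elements of $\mathcal{M}$ are comparable, then $T=1$ and
$n^{r/s_r}e_{n,r}^r(\mu)\asymp1$, so both coefficients are positive and finite.
Otherwise $T\ge2$ and $n^{r/s_r}e_{n,r}^r(\mu)\to\infty$. This proves Theorem
\ref{main}.
\end{proof}

We close with an example in which $T$ takes any prescribed value.

\begin{example}
Let $m\ge1$, $N=2m$ and $H_l=\{2l-1,2l\}$ for $1\le l\le m$. For $l<m$,
$i\in H_l$ and $j\in H_l\cup\{2l+1\}$, set $p_{ij}=1/3$ and $c_{ij}=1/5$. For
$i,j\in H_m$, set $p_{ij}=1/2$ and $c_{ij}=(2/3)^{1/r}/5$. Evenly spaced
subintervals on the line realize these data and satisfy \eqref{sep} with $t=1/2$.
Every edge has $p_{ij}c_{ij}^r=5^{-r}/3$, so all the matrices $A_{H_l,s}$
coincide. Hence $\mathcal{M}=\{H_1,\dots,H_m\}$, $T=m$ and
$s_r=r\log2/\log(3\cdot5^r/2)$. The coefficients are finite precisely when $m=1$.
\end{example}

\end{document}
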